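\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title[A short proof of the full off-diagonal expansion]{A short proof of the full off-diagonal expansion for functions of the Bochner--Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kordyukov's full off-diagonal expansion for the kernel of $\varphi(H_p)$, where $\varphi$ is a Schwartz function and $H_p=\frac1p\Delta^{L^p\otimes E}+V$ is the Bochner--Schr\"odinger operator on a manifold of bounded geometry. We split $\varphi$ into a rapidly convergent series of functions with finite propagation. Each term sees the rescaled operator only on a ball, where Taylor's formula and a crude elliptic estimate are enough. No weighted Sobolev spaces, commutator estimates or almost analytic extensions are needed.
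\end{abstract}


\maketitle

\section{Introduction}
Let $X$ be a $d$-dimensional Riemannian manifold, let $L$ and $E$ be Hermitian vector bundles over $X$ with Hermitian connections, $L$ being of rank one, and let $V$ be a smooth self-adjoint section of $\operatorname{End}(E)$. Throughout, these data have bounded geometry: the injectivity radius $r_X$ is positive, and $V$ and the curvatures $R^{TX}$, $R^L$, $R^E$ are bounded together with all their covariant derivatives. Nothing is assumed about the rank of $R^L$. For $p\in\NN$, the Bochner--Schr\"odinger operator
\[
H_p=\frac1p\big(\nabla^{L^p\otimes E}\big)^*\nabla^{L^p\otimes E}+V
\]
is essentially self-adjoint on $C^\infty_c(X,L^p\otimes E)$ \cite[Theorem 2.4]{KMM}. For $\varphi\in\mathcal S(\RR)$, let $K_{\varphi(H_p)}$ be the kernel of $\varphi(H_p)$ relative to the Riemannian volume $dv_X$.

Given $x_0\in X$, trivialize $L$ and $E$ over the ball of radius $r_X$ about $x_0$ by parallel transport along radial geodesics. For $Z,Z'\in T_{x_0}X$ of length less than $r_X$, we then have
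\[
K_{\varphi(H_p),x_0}(Z,Z'):=K_{\varphi(H_p)}(\exp_{x_0}Z,\exp_{x_0}Z')\in\operatorname{End}(E_{x_0}).
\]
Define $\kappa_{x_0}$ by $\exp_{x_0}^*dv_X=\kappa_{x_0}(Z)\,dZ$. Our aim is a short proof of the following theorem of Kordyukov \cite[Theorem 1.1]{K}.

\begin{thm}\label{t:main}
Let $\varphi\in\mathcal S(\RR)$. There are $F_{r,x_0}(Z,Z')\in\operatorname{End}(E_{x_0})$, $r\in\ZZ_+$, smooth in $x_0\in X$ and $Z,Z'\in T_{x_0}X$, with the following property. Given $j,m,m'\in\ZZ_+$, there is $M\in\NN$ such that, for every $N\in\NN$ and $\varepsilon\in(0,r_X)$, the estimate
\begin{multline}\label{e:main}
\sup_{|\alpha|+|\alpha'|\leq m}\Big|\partial_Z^\alpha\partial_{Z'}^{\alpha'}\Big(p^{-\frac d2}K_{\varphi(H_p),x_0}(Z,Z')\\
-\sum_{r=0}^jp^{-\frac r2}F_{r,x_0}(\sqrt pZ,\sqrt pZ')\kappa_{x_0}^{-\frac12}(Z)\kappa_{x_0}^{-\frac12}(Z')\Big)\Big|_{C^{m'}}\\
\leq Cp^{-\frac{j-m+1}2}(1+\sqrt p|Z|+\sqrt p|Z'|)^M(1+\sqrt p|Z-Z'|)^{-N}
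\end{multline}
holds with one constant $C$ for all $p\in\NN$, $x_0\in X$ and $|Z|,|Z'|\leq\varepsilon$.
\end{thm}

Here $|\cdot|_{C^{m'}}$ is the sum of the norms of the covariant derivatives of order at most $m'$ in $x_0$.

\begin{remark*}
The statement in \cite{K} has an extra term $\mathcal O(p^{-\infty})$, which we do not need, and it leaves the bounds on $V$ implicit. Its range is printed as $|Z|,|Z'|<r_X$, but the proof there concerns a fixed smaller radius \cite[Proposition 2.1]{K}, and this restriction is necessary. Indeed, take $X=\RR/2\pi\ZZ$ with trivial bundles and connections, $V=0$, and $\varphi(\lambda)=e^{-\lambda}$ for $\lambda\geq0$. In the limit $Z=-Z'\to\pi=r_X$, we have $p^{-1/2}K_{\varphi(H_p),x_0}(Z,Z')\geq(4\pi)^{-1/2}$, while $F_{0,x_0}(\sqrt pZ,\sqrt pZ')=(4\pi)^{-1/2}e^{-\pi^2p}$. So \eqref{e:main} fails up to the radius $r_X$ for $j=m=0$ and $N\geq M$.
\end{remark*}

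The proof also recovers the formula of \cite{K} for the leading coefficient, and it shows a symmetry familiar from Bergman kernels \cite{DLM,MM08}. For an orthonormal basis $e_1,\ldots,e_d$ of $T_{x_0}X$, consider the model operator
\[
\mathcal H^{(x_0)}=-\sum_{a=1}^d\Big(\frac{\partial}{\partial Z_a}+\frac12R^L_{x_0}(Z,e_a)\Big)^2+V(x_0).
\]

\begin{thm}\label{t:coeff}
The coefficient $F_{0,x_0}$ is the kernel of $\varphi(\mathcal H^{(x_0)})$. Moreover, $F_{r,x_0}(-Z,-Z')=(-1)^rF_{r,x_0}(Z,Z')$. In particular, uniformly on $X$,
\[
K_{\varphi(H_p)}(x_0,x_0)\sim p^{\frac d2}\sum_{r=0}^\infty F_{2r,x_0}(0,0)\,p^{-r},\qquad p\to\infty.
\]
\end{thm}

The proof of Theorem~\ref{t:main} in \cite{K} follows the method of Bismut--Lebeau, Dai--Liu--Ma and Ma--Marinescu \cite{BL,DLM,MM08}; see \cite{MS,K25} for related uses of it. The operator is extended to $T_{x_0}X$ and rescaled by $t=p^{-1/2}$. Its derivatives in $t$ then have coefficients that grow polynomially, and this is the main difficulty. It is handled in \cite{K} with $t$-dependent Sobolev norms carrying two families of weights. That requires a resolvent estimate from earlier work, a commutator induction to insert the weights, the Helffer--Sj\"ostrand formula, and a theorem that turns weighted operator bounds into kernel bounds.

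We keep the rescaling and drop this machinery. Finite propagation speed, which serves in \cite{K} only for the initial localization, is used here at every scale. We write $\varphi=\sum_n\varphi_n$, where $\varphi_n=\mathcal O(n^{-\infty})$ and $\varphi_n$ of the rescaled operator propagates to a distance $\mathcal O(n)$. For the $n$th term, the operator can be truncated to a ball, and any estimate that is polynomial in the radius is good enough. By a dilation, such an estimate follows from the case of bounded coefficients. The support of the $n$th kernel then gives the off-diagonal decay, with $M$ independent of $N$.

The tools themselves are classical. Estimating functions of a Laplacian through the wave equation is the method of Cheeger, Gromov and Taylor \cite{CGT}, which Roe \cite{Roe} applied to families of operators. Splitting a function into pieces of finite propagation is a standard part of it. The smooth functional calculus in Section~\ref{s:estimates} rests on an argument of Dixmier \cite{Dix}; see also \cite{BR,Hul}. Mohsen \cite{Moh} uses that argument for Schwartz functions on the tangent groupoid, a setting close to ours but without the line bundle. Our contribution is the reduction of Theorem~\ref{t:main} to these tools. No result of \cite{K} is used.

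\section{Localization by finite propagation speed}\label{s:local}
Adding a constant to $V$ and translating $\varphi$, we may assume that $V\geq0$. Let $\mathcal S_+$ be the space of $\psi\in C^\infty([0,\infty))$ for which all the norms
\[
\|\psi\|_l=\max_{r\leq l}\,\sup_{\lambda\geq0}\,(1+\lambda)^l|\psi^{(r)}(\lambda)|,\qquad l\in\ZZ_+,
\]
are finite. We write $C^\infty_b$ for smooth functions that are bounded with all their derivatives.

We shall deal with operators on $\CC^\nu$-valued functions, $\nu=\operatorname{rank}E$, of the form
\begin{equation}\label{e:Q}
Q=\sum_{a,b=1}^d(\partial_a+A_a)^*G^{ab}(\partial_b+A_b)+W.
\end{equation}
Here the adjoints refer to Lebesgue measure, $A_a$ and $W=W^*\geq0$ are matrix functions, and $G=(G^{ab})$ is real and symmetric with $c^{-2}\leq G\leq c^2$ for a fixed $c\geq1$. We call $Q$ \emph{admissible} if $G,A_a,W\in C^\infty_b(\RR^d)$. Two textbook facts will be used.

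\smallskip
\noindent\textbf{(E)} \emph{Interior regularity} \cite[Chapter 5, \S11]{Tay}. Let $\Omega'\Subset\Omega$ be concentric balls, let $Q$ have coefficients in $C^\infty_b(\Omega)$, and let $\sigma\in\ZZ_+$. If $u\in L^2(\Omega)$ and $(1+Q)u\in H^\sigma(\Omega)$, then
\[
\|u\|_{H^{\sigma+2}(\Omega')}\leq C\big(\|(1+Q)u\|_{H^\sigma(\Omega)}+\|u\|_{L^2(\Omega)}\big).
\]
The constant depends only on $\sigma$, $c$, the radii and the $C^\infty_b$ bounds of the coefficients. For admissible $Q$, summation over a lattice of balls gives the same estimate with $\Omega=\Omega'=\RR^d$. In particular, $Q$ is then self-adjoint and nonnegative on $H^2(\RR^d)$.

\smallskip
\noindent\textbf{(W)} \emph{Finite propagation speed} \cite[Theorem 3.2.11]{BGP}. If $Q$ is admissible and $v\in C^\infty_c(\RR^d)$, then the problem $\partial_s^2u+Qu=0$, $u(0)=v$, $\partial_su(0)=0$ has a smooth solution on $\RR\times\RR^d$, and $u(s)$ is supported within Euclidean distance $c|s|$ of $\operatorname{supp}v$.

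\smallskip
Since $\xi\mapsto\varphi(\xi^2)$ is an even Schwartz function, there is $f\in\mathcal S(\RR)$ with $\varphi(\lambda)=\int f(s)\cos(s\sqrt\lambda)\,ds$ for $\lambda\geq0$. Take a partition of unity $1=\sum_{n\geq1}\eta_n$ on $\RR$, bounded in $C^\infty_b$, with $\eta_n$ supported in $\{n-2\leq|s|\leq n\}$. Then
\[
\varphi=\sum_{n\geq1}\varphi_n,\qquad
\varphi_n(\lambda)=\int\eta_n(s)f(s)\cos(s\sqrt\lambda)\,ds,\quad\lambda\geq0.
\]

\begin{lem}\label{l:decay}
For every $l$, we have $\|\varphi_n\|_l=\mathcal O(n^{-\infty})$.
\end{lem}

\begin{proof}
Integration by parts gives
\[
(1+\lambda)^l\varphi_n(\lambda)=\int(1-\partial_s^2)^l(\eta_nf)(s)\,\cos(s\sqrt\lambda)\,ds.
\]
Each derivative of the entire function $\cos\sqrt\lambda$ is bounded on $[0,\infty)$, so $|\partial_\lambda^r\cos(s\sqrt\lambda)|\leq C_rs^{2r}$ there. As $f\in\mathcal S(\RR)$, each derivative of $(1+\lambda)^l\varphi_n$ is $\mathcal O(n^{-\infty})$ uniformly in $\lambda\geq0$. The Leibniz rule finishes the proof.
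\end{proof}

\begin{lem}\label{l:local}
Let $Q$ be admissible, let $v\in C^\infty_c(\RR^d)$, and let $\Sigma$ be the closed $cn$-neighborhood of $\operatorname{supp}v$. Then $\varphi_n(Q)v$ is supported in $\Sigma$. Further, let $\Omega\supset\Sigma$ be open, and let $S\geq0$ be a self-adjoint operator, in a Hilbert space containing $L^2(\Omega)$, that agrees with $Q$ on $C^\infty_c(\Omega)$. Then $\varphi_n(S)v=\varphi_n(Q)v$.
\end{lem}

\begin{proof}
For $|s|\leq n$, the solution $u(s)$ in (W) is supported in $\Sigma$, so it satisfies $\partial_s^2u+Su=0$. Applying the spectral projection $1_{[0,\Lambda]}(S)$ gives a linear ordinary differential equation with a bounded coefficient. Solving it and letting $\Lambda\to\infty$, we find $u(s)=\cos(s\sqrt S)v$. Thus $\varphi_n(S)v=\int\eta_n(s)f(s)u(s)\,ds$, and the same holds with $Q$ in place of $S$.
\end{proof}

\section{Rescaling and truncation}\label{s:scale}
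Fix $\varepsilon<\varepsilon_1<\varepsilon_2<r_X$. In order to differentiate in $x_0$, choose $x_*\in X$ and orthonormal bases in the fibers of $TX$, $L$, $E$ at $x_*$. Write $x_0=\exp_{x_*}y$ with $|y|<\varepsilon$, and move the bases to $x_0$ by radial parallel transport. Put $\Phi(y,Z)=\exp_{x_0}Z$ for $Z\in\RR^d$, $|Z|<\varepsilon_2$. Further transport from $x_0$ to $\Phi(y,Z)$ trivializes $\Phi^*L$ and $\Phi^*E$. Let $\Gamma^L,\Gamma^E$ be the connection forms, $\Gamma^L_a,\Gamma^E_a$ their $dZ_a$-components, and $g^{ab}(y,Z)$ the inverse metric in the coordinates $Z$. Bounded geometry enters through the following standard fact (see \cite{Eich} and \cite[Appendix 1]{Shu}).\footnote{The upper bounds follow from Gronwall's inequality for the Jacobi and parallel transport equations and for their derivatives in the initial data. The lower bound on the metric uses $\varepsilon_2<r_X$. If it failed, then by the Arzel\`a--Ascoli theorem a sequence of Jacobi equations would converge to one with a conjugate point in $(0,\varepsilon_2]$. The index form of some geodesic shorter than $r_X$ would then take a negative value.}

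\smallskip
\noindent\textbf{(G)} The functions $g^{ab}$, $\kappa^{\pm1}$, $V$ and the forms $\Gamma^L,\Gamma^E$ are $C^\infty_b$ in $(y,Z)$, the differential $d\Phi$ is bounded with all its covariant derivatives, and $c^{-2}\leq(g^{ab})\leq c^2$ for some $c\geq1$. These bounds are uniform in $x_*$ and the bases.

\smallskip
Accordingly, no constant below depends on $x_*$ or on the bases. In the radial gauge $\Gamma^L_a(y,0)=0$, so $\Gamma^L_a=\sum_bZ_b\beta_{ab}$ with $\beta_{ab}\in C^\infty_b$. Put $\Gamma'_a=\Gamma^E_a-\frac12\partial_{Z_a}\log\kappa$.

Let $t=p^{-1/2}$ and $Z=tz$. The map
\[
(Uu)(z)=t^{d/2}\kappa^{1/2}(y,tz)\,u(\Phi(y,tz))
\]
takes the $L^2$ sections over the ball of radius $\varepsilon_2$ about $x_0$ unitarily onto $L^2(\{|z|<\varepsilon_2/t\},dz)$. Substituting it in the quadratic form of $H_p$, we see that $H_p$ becomes the operator $P_{t,y}$ of the form \eqref{e:Q} with
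\begin{equation}\label{e:P}
\begin{gathered}
G^{ab}=g^{ab}(y,tz),\qquad W=V(y,tz),\\
A_a=\sum_bz_b\beta_{ab}(y,tz)+t\,\Gamma'_a(y,tz).
\end{gathered}
\end{equation}
For $\psi\in\mathcal S_+$, the kernel of $\psi(H_p)$ becomes
\begin{equation}\label{e:calK}
\mathcal K_\psi(t,y,z,z')=t^d\kappa^{1/2}(y,tz)\,K_{\psi(H_p),x_0}(tz,tz')\,\kappa^{1/2}(y,tz').
\end{equation}

The formulas \eqref{e:P} make sense for all real $t$, including $t=0$, as long as $|tz|<\varepsilon_2$. Choose an even function $\chi\in C^\infty_c(\{|Y|<\varepsilon_2\})$ with $0\leq\chi\leq1$ and $\chi(Y)=1$ for $|Y|\leq\varepsilon_1$. For $R\geq1$ and $|t|\leq1/R$, let $P^R_{t,y}$ be the admissible operator with coefficients
\[
\chi(z/R)G+(1-\chi(z/R))I,\qquad\chi(z/R)A_a,\qquad\chi(z/R)W.
\]
It agrees with $P_{t,y}$ on the ball $|z|<\varepsilon_1R$.

A dilation makes these operators a bounded family. The substitution $w=Rz$, $\tau=Rt\in[-1,1]$ turns $P^R_{t,y}$ into $R^2Q^R_{\tau,y}$, where $Q^R_{\tau,y}$ has the form \eqref{e:Q} in the variable $w$, with coefficients
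\begin{equation}\label{e:QR}
\begin{gathered}
G^{ab}=\chi(Y)g^{ab}(y,\tau Y)+(1-\chi(Y))\delta^{ab},\qquad W=R^{-2}\chi(Y)V(y,\tau Y),\\
A_a=\chi(Y)\Big(\sum_bY_b\beta_{ab}(y,\tau Y)+R^{-2}\tau\,\Gamma'_a(y,\tau Y)\Big),\qquad Y=\frac w{R^2}.
\end{gathered}
\end{equation}
Uniformly in $R\geq1$, these are $C^\infty_b$ functions of $(\tau,y,Y)$, and hence of $(\tau,y,w)$.

\section{Kernel estimates}\label{s:estimates}
This section gives crude bounds for the kernels of $\psi(P^R_{t,y})$ and $\psi(H_p)$. Fix $k\in\ZZ_+$ and an integer $q$ with $2q>k+1+d/2$, and put $l=2q+2k+5$.

Let $P$ be an admissible operator or $H_p$, and let $B=(1+P)^{-1}$, so that $0\leq B\leq1$. For $\psi\in\mathcal S_+$, the spectral theorem gives
\[
\psi(P)=B^qh(B)B^q,\qquad h(\mu)=\mu^{-2q}\psi(\mu^{-1}-1),\quad h(0)=0.
\]
By (E) and the Sobolev embedding theorem, $T(x)v=(B^qv)(x)$ defines a bounded map from $L^2$ to the fiber at $x$. Since $B^q$ is self-adjoint, $B^qv=\int T(x')^*v(x')\,dx'$ for $v\in C^\infty_c$. Therefore
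\begin{equation}\label{e:kernel}
K_{\psi(P)}(x,x')=T(x)\,h(B)\,T(x')^*.
\end{equation}

\begin{prop}\label{p:smooth}
Let $\Theta=[-1,1]\times\{|y|<\varepsilon\}$, and let $Q_\theta$, $\theta\in\Theta$, be admissible operators with coefficients in $C^\infty_b(\Theta\times\RR^d)$. For $\psi\in\mathcal S_+$, the kernel $K_{\psi(Q_\theta)}(w,w')$ is of class $C^k$ in $(\theta,w,w')$, and its derivatives of order at most $k$ are bounded by $C\|\psi\|_l$. The constant depends on the family only through $c$ and the $C^\infty_b$ bounds of the coefficients.
\end{prop}

\begin{proof}
We estimate the factors in \eqref{e:kernel}. For every $\sigma\in\ZZ_+$, the operator $1+Q_\theta:H^{\sigma+2}\to H^\sigma$ is a $C^\infty_b$ function of $\theta$ in the operator norm. By (E), its inverse $B_\theta$ is uniformly bounded. Since $\partial B_\theta=-B_\theta(\partial Q_\theta)B_\theta$, the map $B_\theta:H^\sigma\to H^{\sigma+2}$ is $C^\infty_b$ in $\theta$, and so is $B_\theta^q:L^2\to H^{2q}$. As $H^{2q}\subset C^{k+1}_b$, evaluation at $w$ is a $C^k_b$ function of $w$ with values in the bounded maps $H^{2q}\to\CC^\nu$. Hence $T$ is $C^k_b$ in $(\theta,w)$.

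Next, $|h^{(r)}(\mu)|\leq C\mu^{l-2q-2r}\|\psi\|_l\leq C\mu\|\psi\|_l$ for $0<\mu\leq1$ and $r\leq k+2$. Extend $h$ by zero for $\mu<0$, and for $\mu>1$ by its Taylor polynomial of degree $k+2$ at $1$ times a fixed cutoff. Then $h\in C^{k+2}_c(\RR)$, and
\[
h(B_\theta)=\frac1{2\pi}\int\hat h(s)e^{isB_\theta}\,ds,\qquad|\hat h(s)|\leq C(1+|s|)^{-k-2}\|\psi\|_l.
\]
The operators $e^{isB_\theta}$ are unitary on $L^2$ and smooth in $\theta$ in the operator norm. Duhamel's formula
\[
\partial e^{isB_\theta}=i\int_0^se^{i(s-s')B_\theta}(\partial B_\theta)e^{is'B_\theta}\,ds'
\]
and induction give $\|\partial_\theta^\gamma e^{isB_\theta}\|\leq C_\gamma(1+|s|)^{|\gamma|}$. We may therefore differentiate $k$ times under the integral sign, and $\|\partial^\gamma_\theta h(B_\theta)\|\leq C\|\psi\|_l$ for $|\gamma|\leq k$.
\end{proof}

\begin{cor}\label{c:R}
Put $M_0=d+k+2l$. For $\psi\in\mathcal S_+$, $R\geq1$ and $|t|\leq1/R$,
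\[
\big|\partial^\gamma_{t,y,z,z'}K_{\psi(P^R_{t,y})}(z,z')\big|\leq CR^{M_0}\|\psi\|_l,\qquad|\gamma|\leq k.
\]
\end{cor}

\begin{proof}
Let $\tilde\psi(\lambda)=\psi(R^2\lambda)$. Then $\|\tilde\psi\|_l\leq R^{2l}\|\psi\|_l$, and the kernel equals $R^dK_{\tilde\psi(Q^R_{Rt,y})}(Rz,Rz')$. Apply Proposition~\ref{p:smooth} to the family \eqref{e:QR}.
\end{proof}

On $X$ itself, any polynomial bound in $p$ will do.

\begin{lem}\label{l:X}
There are $C,D>0$ such that, for $\psi\in\mathcal S_+$, $t=p^{-1/2}$ and $|z|,|z'|\leq\varepsilon/t$,
\[
\big|\partial^\gamma_{y,z,z'}\mathcal K_\psi(t,y,z,z')\big|\leq Cp^D\|\psi\|_l,\qquad|\gamma|\leq k.
\]
\end{lem}

\begin{proof}
Let $\|v\|_{L^2}\leq1$ and $u=(1+H_p)^{-q}v$, so that $\|(1+H_p)^ru\|_{L^2}\leq1$ for $0\leq r\leq q$. Form $U$ with an arbitrary point of $X$ as the center $x_0=x_*$. On the ball $|z|<\varepsilon$, the coefficients \eqref{e:P} are $C^\infty_b$ uniformly in $t\in(0,1]$. By $q$ applications of (E) and the Sobolev embedding theorem, the derivatives of $Uu$ of order at most $k+1$ at $z=0$ are uniformly bounded.

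The connection form of $L^p\otimes E$ is $p\Gamma^L+\Gamma^E$. By (G), undoing $U$ and passing between ordinary and covariant derivatives thus cost only powers of $p$. So the covariant derivatives of $u$ of order at most $k+1$ are bounded on all of $X$ by a constant times a power of $p$. By (G) again, so are the derivatives in $(y,Z)$, up to that order, of the $\CC^\nu$-valued function $u(\Phi(y,Z))=T(\Phi(y,Z))v$. It follows that $T\circ\Phi$ is $C^k$ in the operator norm, with such a bound. Now use \eqref{e:calK}, \eqref{e:kernel} and $\|h(B)\|\leq\|\psi\|_l$.
\end{proof}

\section{The proof of the expansion}\label{s:proof}
We now prove Theorem~\ref{t:main}. Let $K^R_n(t,y,z,z')$ be the kernel of $\varphi_n(P^R_{t,y})$. It is smooth, since $k$ was arbitrary in Section~\ref{s:estimates}. Choose $\delta\in(0,1]$ with $\varepsilon+c\delta<\varepsilon_1$, and set
\[
R_n(z')=\max\{|z'|/\varepsilon,\ n/\delta\}\geq1.
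\]
If $R\geq R_n(z')$, then the closed ball of radius $cn$ about $z'$ lies in the open ball $|z|<\varepsilon_1R$, where $P^R_{t,y}=P_{t,y}$. Applying Lemma~\ref{l:local} to functions $v$ supported near $z'$, we get
\begin{align}
K^R_n&=K^{R'}_n&&\text{if }R'\geq R\text{ and }|t|\leq1/R',\label{e:indep}\\
K^R_n&=\mathcal K_{\varphi_n}&&\text{if }t=p^{-1/2}\leq1/R\text{ and }|z|<\varepsilon_2/t.\label{e:exact}
\end{align}
Both identities hold for all $y$ and in a neighborhood of $z'$, so they can be differentiated with $R$ held fixed. By \eqref{e:indep}, the formula
\[
F_{r,n}(y,z,z')=\frac1{r!}\,\partial_t^rK^R_n(0,y,z,z'),\qquad R\geq R_n(z'),
\]
defines a smooth function that does not depend on $R$.

Given $j,m,m'$, take $k=j+1+m+m'$ and the corresponding $l$ and $M_0$ from Section~\ref{s:estimates}. Given $N$, put
\[
\omega=(1+|z'|)^{M_0}(1+|z-z'|)^{-N}.
\]
We have $R_n(z')\leq Cn(1+|z'|)$, and $K^R_n$ vanishes for $|z-z'|>cn$ by Lemma~\ref{l:local}. So, for $R=R_n(z')$, $|t|\leq1/R$ and $|\gamma|\leq k$, Corollary~\ref{c:R} and Lemma~\ref{l:decay} give
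\begin{equation}\label{e:key}
\big|\partial^\gamma_{t,y,z,z'}K^R_n\big|\leq\rho_n\,\omega,\qquad\rho_n=Cn^{M_0+N}\|\varphi_n\|_l=\mathcal O(n^{-\infty}).
\end{equation}
In particular, as $k$ can be arbitrarily large, the series $F_r=\sum_nF_{r,n}$ converges locally uniformly with all its derivatives.

Now let $t=p^{-1/2}$ and $|z|,|z'|\leq\varepsilon/t$. If $n\leq\delta/t$, then $t\leq1/R_n(z')$, so \eqref{e:exact} applies with $R=R_n(z')$. With this choice of $R$ in the $n$th term, and with $\psi_t=\sum_{n>\delta/t}\varphi_n$, we obtain
\[
\mathcal K_\varphi-\sum_{r=0}^jt^rF_r
=\sum_{n\leq\delta/t}\Big(K^R_n-\sum_{r=0}^jt^rF_{r,n}\Big)
-\sum_{n>\delta/t}\sum_{r=0}^jt^rF_{r,n}+\mathcal K_{\psi_t}.
\]
Apply a derivative of order at most $m+m'$ in $(y,z,z')$ to the right-hand side. By Taylor's formula on $[0,t]$ and \eqref{e:key}, the first term is at most $t^{j+1}\omega\sum_n\rho_n$. By \eqref{e:key} at $t=0$, the second is at most $(j+1)\omega\sum_{n>\delta/t}\rho_n=\mathcal O(t^\infty)\omega$. The third is $\mathcal O(t^\infty)$ by Lemmas~\ref{l:decay} and~\ref{l:X}, and hence is also $\mathcal O(t^\infty)\omega$, because $\omega\geq(1+2\varepsilon/t)^{-N}$. Thus
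\begin{equation}\label{e:final}
\Big|\partial^\gamma_{y,z,z'}\Big(\mathcal K_\varphi-\sum_{r=0}^jt^rF_r\Big)\Big|\leq Ct^{j+1}\omega,\qquad|\gamma|\leq m+m'.
\end{equation}

For fixed $x_0$ and $z,z'\in T_{x_0}X$, the quantity \eqref{e:calK} is defined intrinsically, and \eqref{e:final} is its asymptotic expansion as $p\to\infty$. The coefficients $F_r$ are therefore independent of $\varepsilon$, $x_*$ and all other choices, and they define global smooth sections $F_{r,x_0}$.

It remains to return to the variables $Z=tz$, $Z'=tz'$. By (G), the estimate \eqref{e:final} persists when the difference is multiplied by $\kappa^{-1/2}(y,tz)\kappa^{-1/2}(y,tz')$. Each derivative in $Z$ or $Z'$ costs a factor $t^{-1}$. A covariant derivative in $x_0$ is a combination, with $C^\infty_b$ coefficients depending on $y$, of $\partial_{y_a}$, $Z_a\partial_{Z_b}=z_a\partial_{z_b}$, $Z'_a\partial_{Z'_b}=z'_a\partial_{z'_b}$ and terms of order zero. So it costs only a factor $C(1+|z|+|z'|)$. This gives \eqref{e:main} with $M=M_0+m'$, which depends only on $d,j,m,m'$. \qed

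\section{The coefficients}\label{s:coeff}

\begin{proof}[Proof of Theorem~\ref{t:coeff}]
In the radial gauge, $\Gamma^L_a(y,Z)=\int_0^1R^L_{sZ}(sZ,e_a)\,ds$. Hence $\sum_bz_b\beta_{ab}(y,0)=\frac12R^L_{x_0}(z,e_a)$, and $P_{0,y}=\mathcal H^{(x_0)}$. By Lemma~\ref{l:local}, $F_{0,n}$ is the kernel of $\varphi_n(\mathcal H^{(x_0)})$. The series of these operators converges in norm to $\varphi(\mathcal H^{(x_0)})$, which identifies $F_0$.

By \eqref{e:P} and the evenness of $\chi$, the reflection $z\mapsto-z$ conjugates $P^R_{t,y}$ into $P^R_{-t,y}$. Thus $K^R_n(t,y,-z,-z')=K^R_n(-t,y,z,z')$, which gives the parity of $F_r$. In particular, $F_{r,x_0}(0,0)=0$ for odd $r$, and the last assertion follows from \eqref{e:main}.
\end{proof}

\begin{remark*}
For the operator $p^{-2}\Delta^{L^p\otimes E}+V$, an expansion in the region $|Z|,|Z'|=\mathcal O(1/p)$ is proved in \cite{K25}, where the full off-diagonal expansion is suggested but not established. Our argument applies to this operator with $t=1/p$. The only change is that the terms containing $\beta_{ab}$ in \eqref{e:P} and \eqref{e:QR} acquire the factor $t=\tau/R$, which preserves all the bounds. So Theorem~\ref{t:main} also holds for this operator, with other coefficients $F_r$ and with every power of $p$ in \eqref{e:main} replaced by the same power of $p^2$.
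\end{remark*}

\end{document}
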